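\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath,mathtools}
\usepackage{hyperref}

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\diff}{Diff}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Differentiating Hankel Determinants by Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a $d\times d$ matrix of linear forms and $g$ a form of degree $d$ computed by a skew circuit $C$. Brand and Pratt proved that $g(\partial/\partial x_1,\ldots,\partial/\partial x_n)\det X$ can be found with $4^d|C|\poly(d)$ arithmetic operations, and with $\varphi^{2d}|C|\poly(d)$ operations when $X$ is Hankel, where $\varphi$ is the golden ratio. The Hankel bound is the difficult one. Its proof uses straightening relations for Hankel minors and a dynamic program that applies them. We replace both by Lagrange interpolation in one variable. The algorithm stores a few monomial coefficients of each derivative, and any other coefficient it needs is at most two interpolations away. With sorting in place of interpolation, it also gives the bound for general $X$.
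\end{abstract}
\maketitle

\section{Introduction}

Write $\cS_d^n$ for the space of real forms of degree $d$ in $x_1,\ldots,x_n$. The \emph{apolar inner product} of $f,g\in\cS_d^n$ is the number
\begin{equation}\label{apolar}
\langle f,g\rangle \coloneqq f\Bigl(\frac{\partial}{\partial x_1},\ldots,\frac{\partial}{\partial x_n}\Bigr)g .
\end{equation}
Distinct monomials are orthogonal, so the product is symmetric.

For an example of its use, put $\Delta(S)\coloneqq\prod_{s,t\in S,\ s<t}(t-s)$ for a finite set $S$ of integers, and let $V$ be the $d\times n$ matrix with $V_{i,u}=u^{i-1}$. The Cauchy--Binet and Vandermonde formulas give
\begin{equation}\label{cb}
\det\bigl(V\diag(x_1,\ldots,x_n)V^{\mathrm T}\bigr)=\sum_{S\subseteq[n],\ |S|=d}\Delta(S)^2\prod_{u\in S}x_u .
\end{equation}
Thus a form $g$ with nonnegative coefficients contains a square-free monomial exactly when its inner product with \eqref{cb} is nonzero. If $g$ enumerates the walks on $d$ vertices in a graph, this detects a path. The $(i,j)$ entry of the matrix in \eqref{cb} depends only on $i+j$. Such matrices are called \emph{Hankel}.

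The main result of Brand and Pratt \cite[Theorems 1 and 2]{BP20}, published in \cite{BP21}, is the following pair of bounds. A circuit is \emph{skew} if every product gate has a variable or a scalar as one of its two operands, and $|C|$ is the number of gates of $C$.

\begin{theorem}[Brand--Pratt]\label{general}
Given a $d\times d$ matrix $X$ with entries in $\cS_1^n$ and a skew circuit $C$ for $g\in\cS_d^n$, the number $\langle\det X,g\rangle$ can be computed with $4^d|C|\poly(d)$ arithmetic operations.
\end{theorem}

\begin{theorem}[Brand--Pratt]\label{hankel}
If moreover $X$ is Hankel, then $\varphi^{2d}|C|\poly(d)$ arithmetic operations suffice, where $\varphi=(1+\sqrt5)/2$.
\end{theorem}

We prove both from scratch. Our contribution is a simpler proof of Theorem~\ref{hankel}, where the difficulty lies.

\subsection{Previous approaches to the two bounds}
Brand and Pratt evaluate $C$ gate by gate, writing each derivative of $\det X$ as a linear combination of minors. This gives Theorem~\ref{general} quickly. Their proof of Theorem~\ref{hankel} needs three more ingredients. First, by a result of Conca \cite[Corollary 2.2(c)]{Con98}, at most $\varphi^{2d}$ ``maximal'' minors of a larger Hankel array span all minors of $X$. Second, differentiation produces minors that are not maximal, and these are rewritten by another result of Conca \cite[Lemma 2.1(a)]{Con98}. Third, rewriting one minor can produce exponentially many terms, so all the rewritings are done together by an inner dynamic program. That program must also keep track of formal minors with a repeated column.

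Squared Vandermonde determinants had earlier been used to find paths by Brand, Dell and Husfeldt \cite{BDH18}, who worked in an exterior algebra of dimension $4^d$; see also \cite{EKW25}. Pratt \cite{Pra19} connected the detection of square-free monomials with the Hankel determinant. Brand \cite{Bra22} later simplified the exterior-algebraic method by introducing a \emph{discriminantal subset convolution}, and obtained the base $\varphi^2<2.619$ for paths and internal out-branchings. We have had access only to the abstract of that paper, so our comparison of proofs is with \cite{BP20}.

Faster algorithms now exist for some of the applications. Nederlof \cite{Ned25} finds paths deterministically in time $2^{d+o(d)}\poly(n)$, and Koana \cite{Koa26} counts them approximately in randomized time $2^d\poly(n)$. The former works over idempotent semirings and the latter returns an estimate, so neither computes \eqref{apolar} exactly.

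\subsection{Our approach}
We keep the gate-by-gate evaluation of \cite{BP20}, but we store monomial coefficients instead of combinations of minors. Every Hankel determinant is obtained by substituting linear forms into the polynomial \eqref{cb} in $2d-1$ variables. For a derivative of that polynomial, we store in degree $k$ only the coefficients of the square-free monomials in the \emph{first $2d-k$ variables}. There are $\binom{2d-k}{k}\le\varphi^{2d}$ of these.

To differentiate once more, we need coefficients of monomials with at most two variables outside this range. Up to a known factor, a coefficient is a polynomial of low degree in the index of any one of its variables. Interpolation therefore moves the two indices back into range, one after the other. This produces only $O(d^2)$ terms, which we add up directly. None of the three ingredients above is needed.

\subsection{Algebraic considerations}
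The number $2d-k$ has a known explanation. In a derivative of \eqref{cb} of degree $k$, the coefficient indexed by $S$ is $\Delta(S)^2$ times a symmetric polynomial in the elements of $S$, of degree at most $e=2(d-k)$ in each. Spaces of this shape occur in the functional models of Stoyanovsky and Feigin \cite{SF94}. Chen and Louck \cite[Theorem 2.1]{CL96} showed that such a symmetric polynomial is determined by its values on the $k$-subsets of $k+e=2d-k$ points; see also \cite{KSV15}. Their formula sums over all these subsets, which is too expensive here. We do not use these results, because the values we need can be reached by univariate interpolation.

\subsection{Paper outline}
Section~\ref{sec:proof} contains the complete proofs of Theorems~\ref{general} and~\ref{hankel}. Section~\ref{sec:apps} bounds the bit lengths for rational inputs, as the applications require. We do not revisit the separate results of \cite{BP20,BP21} on bilinear complexity and on circuits that are not skew.

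\section{Computing the inner product from tables of coefficients}\label{sec:proof}

Let $f$ be a multilinear form of degree $d$ in variables $y_u$, $u\in E$, where $|E|\le d^2$. For $S\subseteq E$, let $P[S]$ be the coefficient of $\prod_{u\in S}y_u$ in a polynomial $P$. For $u\notin S$ we abbreviate $S\cup\{u\}$ to $S+u$. Let $\diff(f)$ be the span of $f$ and its partial derivatives of all orders. As $f$ is multilinear, this space is spanned by the polynomials $\partial^Uf\coloneqq(\prod_{u\in U}\partial/\partial y_u)f$ with $U\subseteq E$, and
\begin{equation}\label{coef}
(\partial^Uf)[S]=\begin{cases} f[S\cup U] & \text{if } S\cap U=\emptyset,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Fix a family $\cB$ of subsets of $E$ with $\emptyset\in\cB$. The \emph{table} of $P$ is the list $(P[S])_{S\in\cB}$.

\begin{lem}\label{eval}
Assume the following.
\begin{itemize}
\item[$(*)$] From the table of any $P\in\diff(f)$, each coefficient $P[S+u]$ with $S\in\cB$ and $u\in E\setminus S$ can be computed with $\poly(d)$ operations.
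\end{itemize}
Then, given the table of $f$, linear forms $\lambda=(\lambda_u)_{u\in E}$ in $\cS_1^n$, and a skew circuit $C$ for $g\in\cS_d^n$, we can compute $\langle f(\lambda),g\rangle$ with $|\cB||C|\poly(d)$ operations.
\end{lem}

\begin{proof}
Write $\lambda_u=\sum_l w_{u,l}x_l$ and put $D_l\coloneqq\sum_u w_{u,l}\,\partial/\partial y_u$. By the chain rule, the derivative of $P(\lambda)$ with respect to $x_l$ is $(D_lP)(\lambda)$. Hence $\langle f(\lambda),g\rangle=\langle g,f(\lambda)\rangle$ equals the constant $g(D_1,\ldots,D_n)f$.

For each gate, computing a polynomial $h$ say, we find the table of $h(D_1,\ldots,D_n)f\in\diff(f)$. Since $C$ is skew, this element has the form $P+P'$, $cP$ or $D_lP$, where $c$ is a scalar and each of $P,P'$ is $f$ or belongs to an earlier gate. The first two cases are done entrywise. In the third,
\[
(D_lP)[S]=\sum_{u\in E\setminus S}w_{u,l}\,P[S+u],
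\]
which by $(*)$ costs $\poly(d)$ operations for each $S\in\cB$. The answer is the entry indexed by $\emptyset$ at the output gate.
\end{proof}

We begin with general matrices. Here the argument is essentially that of \cite{BP20}, written in terms of coefficients.

\begin{proof}[Proof of Theorem~\ref{general}]
Take $E=[d]^2$, $f=\det(y_{i,j})$ and $\lambda_{i,j}=X_{i,j}$. Let $\cB$ consist of the sets $\{(i_1,j_1),\ldots,(i_k,j_k)\}$ with $k\ge0$, $i_1<\cdots<i_k$ and $j_1<\cdots<j_k$. Such a set is determined by its rows and columns, so $|\cB|\le4^d$. The table of $f$ is $1$ at the main diagonal and $0$ elsewhere.

Let $P\in\diff(f)$ and $S\subseteq E$. By \eqref{coef} and the Leibniz formula, $P[S]=0$ if two cells of $S$ share a row or a column. Otherwise, permuting the column indices among the cells of $S$ by $\sigma$ multiplies $P[S]$ by $\sgn\sigma$. Sorting the column indices therefore gives $(*)$, and Lemma~\ref{eval} applies.
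\end{proof}

For Hankel matrices we take instead
\begin{equation}\label{disc}
E=[2d-1],\qquad f=\sum_{S\subseteq E,\ |S|=d}\Delta(S)^2\prod_{u\in S}y_u .
\end{equation}
The next lemma trades any one element of a $k$-set for elements of $[2d-k]$.

\begin{lem}\label{interp}
Let $f$ be as in \eqref{disc}, let $P\in\diff(f)$, and let $1\le k\le d$. Let $T\subseteq E$ have size $k-1$, and put $R\coloneqq[2d-k]\setminus T$. Then for every $t\in E\setminus T$,
\begin{equation}\label{lagrange}
P[T+t]=\sum_{r\in R}P[T+r]\prod_{s\in T}\Bigl(\frac{t-s}{r-s}\Bigr)^{2}\prod_{s\in R\setminus\{r\}}\frac{t-s}{r-s}.
\end{equation}
\end{lem}

\begin{proof}
By linearity we may take $P=\partial^Uf$. We may also assume that $|U|=d-k$ and $U\cap T=\emptyset$, since otherwise both sides vanish by \eqref{coef}. Then for all $t\in E\setminus T$,
\[
\frac{P[T+t]}{\prod_{s\in T}(t-s)^2}=\Delta(T\cup U)^2\prod_{s\in U}(t-s)^2 .
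\]
Indeed, both sides are zero if $t\in U$, and otherwise $P[T+t]=\Delta(T\cup U\cup\{t\})^2$. The right side is a polynomial in $t$ of degree $2(d-k)$, while $|R|\ge(2d-k)-(k-1)>2(d-k)$. Lagrange interpolation at the points of $R$ gives \eqref{lagrange}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hankel}]
We first apply the classical Vandermonde factorization of a Hankel matrix. Write $X_{i,j}=\ell_{i+j-2}$, and define linear forms $\lambda_1,\ldots,\lambda_{2d-1}$ by the invertible Vandermonde system
\[
\sum_{u=1}^{2d-1}u^m\lambda_u=\ell_m\qquad(0\le m\le 2d-2).
\]
The algorithm of Lemma~\ref{eval} reads only the coefficients of the variables that occur in $C$, and these are found with $O(d^3)$ operations per variable. Now $X_{i,j}=\sum_u u^{i-1}\lambda_u u^{j-1}$, so \eqref{cb} gives $\det X=f(\lambda)$ with $f$ as in \eqref{disc}.

Call $|S\setminus[2d-k]|$ the \emph{excess} of a set $S\subseteq E$ of size $k$, and let $\cB$ be the family of sets of excess zero. These have size at most $d$, and the only nonzero entry in the table of $f$ is $\Delta([d])^2$, at $S=[d]$. Since $\varphi^{-2}+\varphi^{-1}=1$, the binomial theorem gives
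\[
1=(\varphi^{-2}+\varphi^{-1})^{2d-k}\ge\binom{2d-k}{k}\varphi^{-2k}\varphi^{-(2d-2k)}=\binom{2d-k}{k}\varphi^{-2d}.
\]
Hence $|\cB|=\sum_{k=0}^d\binom{2d-k}{k}\le(d+1)\varphi^{2d}$.

It remains to check $(*)$. Let $S\in\cB$ have size $k-1$ and let $u\in E\setminus S$. If $k>d$, then $P[S+u]=0$. Otherwise, $S\subseteq[2d-k+1]$ shows that only $u$ and $2d-k+1$ can contribute to the excess of $S+u$, which is therefore at most two. For a $k$-set of positive excess, take $t$ to be its largest element and $T$ to be the rest. Then \eqref{lagrange} expresses its coefficient through fewer than $2d$ coefficients of $k$-sets of smaller excess, with weights that cost $O(d)$ operations each. At most two rounds of this compute $P[S+u]$ from the table with $O(d^3)$ operations. Lemma~\ref{eval} completes the proof.
\end{proof}

\begin{example}
For $d=3$, the family $\cB$ has $13$ members: the empty set, the five singletons, the six pairs in $[4]$, and $[3]$. The pair $\{1,5\}$ is not stored, and \eqref{lagrange} recovers its coefficient as
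\[
P[\{1,5\}]=16\,P[\{1,2\}]-12\,P[\{1,3\}]+\tfrac{16}{3}\,P[\{1,4\}].
\]
For $P=\partial f/\partial y_2$ this reads $144=16\cdot0-12\cdot4+\frac{16}{3}\cdot36$.
\end{example}

\section{Applications}\label{sec:apps}

The applications in \cite{BP20} need bounds on running time as well as on arithmetic operations. Since \eqref{lagrange} contains divisions, we check that the numbers stay short.

\begin{prop}\label{bits}
For rational inputs of total bit length $N$, the algorithms of Section~\ref{sec:proof} run in deterministic time $4^d\poly(N)$ for general $X$, and $\varphi^{2d}\poly(N)$ for Hankel $X$.
\end{prop}

\begin{proof}
The scalars of $C$ and the numbers $w_{u,l}$ have absolute value at most $2^{\poly(N)}$ and a common denominator $q\le2^{\poly(N)}$. In the Hankel case this follows from Cramer's rule. The coefficients of $f$ are integers with $\poly(d)$ bits.

Every table entry is a coefficient of the polynomial attached to its gate, regardless of how it was computed. The polynomial at the $i$th gate arises from $f$ by $i$ operations of the form $P+P'$, $cP$ or $D_lP$. By induction, its coefficients lie in $q^{-i}\mathbb{Z}$ and have absolute value at most $2^{(i+1)\poly(N)}$. So all table entries have $\poly(N)$ bits. A new entry is computed as a linear combination of $\poly(d)$ old ones with weights of $\poly(N)$ bits, so the intermediate values are short too. Finally, both families $\cB$ can be listed directly, and a search tree locates an entry in time $\poly(d)$.
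\end{proof}

The reductions of \cite{BP20} for matroid parity, matroid intersection, Edmonds's problem and internal out-branchings can therefore be used unchanged. We record the consequence through which they apply Theorem~\ref{hankel}.

\begin{cor}[Brand--Pratt]
Let $g\in\cS_d^n$ have nonnegative coefficients and be given by a skew circuit over $\mathbb{Q}$ of bit length $N$. Whether $g$ contains a square-free monomial can be decided in deterministic time $\varphi^{2d}\poly(N,n)$.
\end{cor}

\begin{proof}
If $d>n$, the answer is no. Otherwise let $X$ be the Hankel matrix in \eqref{cb}. Then $\langle\det X,g\rangle$ is the sum of the square-free coefficients of $g$ with the positive weights $\Delta(S)^2$. Compute it by Proposition~\ref{bits} and compare it with zero.
\end{proof}

\end{document}
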